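\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eK}{\mathsf{K}}
\newcommand{\eE}{\mathsf{E}}
\newcommand{\dd}{{\rm d}}

\begin{document}
\title{Wannier-Stark spectrum of double-periodic lattices at arbitrary field strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
As the static field $F$ grows, the Wannier-Stark spectrum of a one-dimensional double-periodic lattice passes from two ladders to one. We describe this passage by a single closed formula built from elliptic integrals and the Gamma function. For $F\le W$, where $2W$ is the full width of the Bloch spectrum, we prove that the formula gives every level with an error of at most $F^3/W^2$. The bound holds for all hoppings and on-site energies, at and between the avoided crossings, and for arbitrarily narrow band gaps. The exponentially small splittings at the avoided crossings are obtained with relative error $O(F^2)$. The region $F>W$ is covered by a series with elementary coefficients, which converges for every $F$ and extends to lattices of any period. Both results follow from a flow of the lattice parameters that preserves the spectrum.
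\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

A static field $F$ turns a Bloch band into a ladder of equidistant Wannier-Stark (WS) levels. A double-periodic lattice has two bands and therefore two ladders, coupled by Landau-Zener (LZ) tunneling. Their relative position sets the frequencies of Bloch-Zener oscillations and is probed in cold-atom interferometry \cite{Breid06,Kling10}. Maksimov, Bulgakov and Kolovsky \cite{MBK} showed that the two ladders merge into one as $F$ grows. They obtained separate approximations for strong fields, for weak fields away from the avoided crossings, and for the splittings at the crossings. Gao {\em et al.} \cite{Gao26} recently carried the strong-field series to seventh order. They found that its radius of convergence is finite, and their exact expression for the spectrum requires a numerically computed propagator. The question addressed here is whether one explicit formula can describe the whole rearrangement with guaranteed accuracy.

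The problem is equivalent to that of a two-level system in an elliptically polarized field. In this setting there are solutions in terms of Heun functions or power series \cite{SSH,Schmidt20}, an adiabatic expansion through second order \cite{Schmidt20}, an exact-WKB analysis \cite{Fujimori25}, and the Landau-Zener-St\"uckelberg approximation for a narrow gap \cite{Kayanuma94,Shevchenko10}. Rigorous asymptotic results on avoided crossings are also available \cite{Joye94,CdV11,Watanabe19}. To our knowledge, none of these works gives a closed formula for the levels with an explicit error bound that is uniform in the parameters.

We obtain such a formula by deforming the lattice without changing its spectrum. The deformation is the Toda flow \cite{Flaschka74}, which here reduces to the radial sinh-Gordon (Painlev\'e III) equation. Its Lax pair and connection formulas are classical \cite{FN80,FIKN,ILT}, and the sinh-Gordon Lax pair has been related to the double-periodic lattice in a study of Thouless pumping \cite{Malikis21}. The new ingredient is a pair of explicit functions of the lattice parameters that change monotonically along the flow, by an amount that can be bounded. They convert asymptotic information at the end of the flow into inequalities valid for every lattice and every field.

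Section~\ref{sec2} defines the model and states the main result. Section~\ref{sec3} constructs the flow, applies it to strong fields, and then derives the main result and its consequences. Longer periods are treated in Sec.~\ref{sec4}, and Sec.~\ref{sec5} concludes. Two longer calculations are given in the Appendices.

\section{The model}
\label{sec2}

We consider the tight-binding equation
\begin{equation}
\label{model}
\left[F(n+\tfrac12)+(-1)^n\delta\right]\psi_n+a_n\psi_{n+1}+a_{n-1}\psi_{n-1}=E\psi_n ,
\end{equation}
where $a_n=J_1$ for even $n$ and $a_n=J_2$ for odd $n$. The sign of either hopping can be reversed by changing signs of the $\psi_n$, so we take $J_1,J_2,F>0$. Put
\begin{equation}
p=J_1+J_2,\quad q=J_2-J_1,\quad g=\sqrt{\delta^2+q^2},\quad W=\sqrt{\delta^2+p^2}.
\end{equation}
The Bloch bands are $\pm{\cal E}(\kappa)$ with ${\cal E}^2=\delta^2+p^2\cos^2\kappa+q^2\sin^2\kappa$, and they fill the set $g\le|E|\le W$. The case $g=0$ is the simple lattice, so we assume $g>0$. We use the dimensionless parameters $\epsilon$, $m\in(0,1)$ and $\theta$ defined by
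\begin{equation}
\epsilon=F/W,\qquad m=g^2/W^2,\qquad q+i\delta=g\,e^{i\theta}.
\end{equation}
As recalled in Sec.~\ref{sec3}, the spectrum has the form
\begin{equation}
\label{ladder}
E_n=F(n+\tfrac12)+(-1)^nA,\qquad |A|\le F/2 .
\end{equation}
The task is thus to find the offset $A$.

Let $\eK,\eE$ be the complete elliptic integrals with parameter $m$, and $\eK',\eE'$ those with parameter $1-m$. We form two pairs,
\begin{equation}
(\alpha_1,\beta_1)=\big(2(\eK-\eE),\,2\eK\big),\qquad(\alpha_2,\beta_2)=(\eE',\eK'),
\end{equation}
and define, for $j=1,2$,
\begin{equation}
\label{zeta}
\zeta_j=\int_0^\theta\frac{\alpha_j-m\beta_j\sin^2\vartheta}{\sqrt{1-m\sin^2\vartheta}}\,\dd\vartheta,\qquad
\rho=\frac{m\beta_1}{\alpha_1},\qquad \mu=\frac{2+2m-\rho}{3m},
\end{equation}
\begin{equation}
\label{X}
X_j^{(1)}=\frac{2\alpha_j}{\epsilon}+\zeta_j,\qquad
X_j^{(2)}=X_j^{(1)}+\frac{\epsilon\alpha_j}{4}\,(\mu-\sin^2\theta).
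\end{equation}
The quantities with $j=1$ will play the role of the tunneling exponent, and those with $j=2$ that of the phase gained in one Bloch period. Finally, let
\begin{equation}
\label{rule}
{\cal A}(X_1,X_2)=-\frac{F}{\pi}\arcsin\left\{\sqrt{1-e^{-X_1}}\,
\cos\left[X_2+\varphi\Big(\frac{X_1}{2\pi}\Big)\right]\right\},
\end{equation}
where $\varphi(\nu)=\pi/4+\nu(\ln\nu-1)+\arg\Gamma(1-i\nu)$ is the Stokes phase.

{\em Main result.} For every lattice and every $F>0$ there are numbers $X_1>0$ and $X_2$, continuous in $F$, such that
\begin{equation}
\label{exact}
A={\cal A}(X_1,X_2)
\end{equation}
holds exactly, and
\begin{gather}
\label{bound1}
-\tfrac14\,\epsilon\alpha_j\le X_j-X_j^{(1)}\le\tfrac34\,\epsilon\alpha_j\qquad(j=1,2),\\
\label{bound2}
|X_1-X_1^{(2)}|\le\tfrac{9}{16}\,\epsilon^2\alpha_1,\qquad
|X_2-X_2^{(2)}|\le\tfrac32\,\epsilon^2\alpha_2 .
\end{gather}
Consequently, for all $F\le W$,
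\begin{equation}
\label{main}
\left|A-{\cal A}\big(X_1^{(k)},X_2^{(k)}\big)\right|\le F\left(\frac{F}{W}\right)^{k},\qquad k=1,2 .
\end{equation}

The function (\ref{rule}) has the familiar Landau-Zener-St\"uckelberg form \cite{Kayanuma94,Shevchenko10}. The content of the result lies in the arguments (\ref{X}) and in the inequalities, which involve no condition on the gap, the dimerization, or the distance from a resonance.

\section{Floquet operator approach}
\label{sec3}

The reduction to a two-level problem follows Ref.~\cite{MBK}. The operator in Eq.~(\ref{model}) is a bounded perturbation of $Fn$, so its spectrum is discrete. Let the two components of ${\bf f}(\kappa)$ be the sums of $\psi_ne^{i(n+1/2)\kappa}$ over even and over odd $n$. Then Eq.~(\ref{model}) is equivalent to
\begin{equation}
iF\,\partial_\kappa{\bf f}=(h-E)\,{\bf f},\qquad {\bf f}(\kappa+\pi)=i\sigma_z{\bf f}(\kappa),
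\end{equation}
where
\begin{equation}
h(\kappa)=p\cos\kappa\,\sigma_x-q\sin\kappa\,\sigma_y+\delta\,\sigma_z .
\end{equation}
Let $U(\kappa)$ solve $iF\partial_\kappa U=hU$ with $U(0)=1$. An energy $E$ is a level if and only if $e^{-i\pi E/F}$ is an eigenvalue of $M=-i\sigma_zU(\pi)\in SU(2)$, that is,
\begin{equation}
\label{C}
\cos\frac{\pi E}{F}=C,\qquad C=\tfrac12{\rm Tr}\,M .
\end{equation}
This gives Eq.~(\ref{ladder}) with $A=-(F/\pi)\arcsin C$.

We now keep $F$ fixed and let the lattice depend on an auxiliary variable $t$:
\begin{equation}
\label{flow}
\dot J_1=(F-2\delta)J_1,\qquad \dot J_2=(F+2\delta)J_2,\qquad \dot\delta=2(J_1^2-J_2^2).
\end{equation}
Equivalently, $\dot p=Fp+2q\delta$, $\dot q=Fq+2p\delta$ and $\dot\delta=-2pq$. With $B=-i(p\sin\kappa\,\sigma_x+q\cos\kappa\,\sigma_y)$ these three equations read
\begin{equation}
\label{lax}
\dot h=iF\,\partial_\kappa B+[B,h].
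\end{equation}
It follows that $\dot U-BU$ obeys the same equation in $\kappa$ as $U$. Its value at $\kappa=0$ is $-B(0)$, so $\dot U(\pi)=B(\pi)U(\pi)-U(\pi)B(0)$. Since $\sigma_zB(\pi)=B(0)\sigma_z$, we obtain $\dot M=[B(0),M]$. Hence {\em the flow (\ref{flow}) preserves $C$, and with it the whole spectrum}.

Along the flow,
\begin{equation}
\label{growth}
\frac{\dd W^2}{\dd t}=2Fp^2,\qquad \frac{\dd g^2}{\dd t}=2Fq^2,\qquad J_1J_2\propto e^{2Ft}.
\end{equation}
Since $p\le W$, the solution exists for all $t\ge0$. The hoppings and $g$ stay positive, and $W\ge2\sqrt{J_1J_2}$ grows exponentially. As a function of $y=4\sqrt{J_1J_2}/F$, the quantity $u=\ln(J_2/J_1)$ satisfies $u_{yy}+u_y/y+\sinh u=0$, which is the Painlev\'e equation mentioned in Sec.~\ref{sec1}.

\subsection{Strong fields}
\label{sec3a}

The function $C$ is entire in $\delta$, $J_1$ and $J_2$. It is even in each hopping, because the spectrum is. Therefore the expansion
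\begin{equation}
\label{series}
C=\sum_{k,l\ge0}Q_{kl}(x)\left(\frac{J_1}{F}\right)^{2k}\left(\frac{J_2}{F}\right)^{2l},\qquad x=\frac{\delta}{F},
\end{equation}
converges for all parameter values and has entire coefficients. Setting $J_1=J_2=0$ gives $Q_{00}=-\sin\pi x$. Inserting the series into $\dot C=0$ and comparing powers, we find
\begin{equation}
\label{rec}
\big[k(1-2x)+l(1+2x)\big]\,Q_{kl}=\frac{\dd}{\dd x}\big(Q_{k,l-1}-Q_{k-1,l}\big),
\end{equation}
where coefficients with a negative index vanish. For $k+l>0$ the bracket is not identically zero. Each coefficient thus follows from two earlier ones by a differentiation, and is a combination of $\sin\pi x$ and $\cos\pi x$ with rational prefactors. For example,
\begin{equation}
Q_{10}=\frac{\pi\cos\pi x}{1-2x},\qquad Q_{01}=-\frac{\pi\cos\pi x}{1+2x},\qquad
Q_{11}=\frac{\dd}{\dd x}\,\frac{\pi\cos\pi x}{1-4x^2}.
\end{equation}
All apparent poles are removable, so the resonances $2\delta=\pm F,\pm3F,\ldots$ need no separate treatment.

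To bound the remainder, multiply both hoppings by a real factor $\lambda$. By Duhamel's formula, $\partial_\lambda^nU(\pi)$ is $n!$ times an integral over a simplex of volume $\pi^n/n!$. The integrand is a product of unitary matrices and of $n$ factors of norm at most $p/F$. Hence $|\partial_\lambda^nC|\le(\pi p/F)^n$. If $C_n$ is the sum of the terms in Eq.~(\ref{series}) with $k+l\le n$, Taylor's theorem gives
\begin{equation}
\label{tail}
|C-C_n|\le\frac{(\pi p/F)^{2n+2}}{(2n+2)!}
\end{equation}
for every real $\delta$. In the region $F>W$ left open by Eq.~(\ref{main}), the right-hand side is below $\pi^{2n+2}/(2n+2)!$ for all lattices.

\subsection{Weak and intermediate fields}
\label{sec3b}

\subsubsection{Two monotone quantities}

Write $s=\sin\theta$, $c=\cos\theta$ and $r=\sqrt{1-ms^2}=p/W$, and note that $|c|\le r$. We follow $\theta$ continuously along the flow. By Eqs.~(\ref{flow}) and (\ref{growth}),
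\begin{equation}
\dot\epsilon=-F\epsilon r^2,\qquad \dot m=-2Fm(1-m)s^2,\qquad \dot\theta=-2Wr-Fsc .
\end{equation}
The total derivative therefore splits into a fast and a slow part,
\begin{equation}
\label{split}
\frac{\dd}{\dd t}=-2Wr\,\partial_\theta+{\cal D},\qquad
{\cal D}=-F\left[r^2\epsilon\,\partial_\epsilon+2m(1-m)s^2\partial_m+sc\,\partial_\theta\right].
\end{equation}

The next calculation is the same for $j=1$ and $j=2$, so we drop the index. The standard derivatives of the elliptic integrals give
\begin{equation}
\label{PF}
2(1-m)\,\partial_m\alpha=\beta-\alpha,\qquad 2m(1-m)\,\partial_m\beta=m\beta-\alpha .
\end{equation}
Because $\beta>\alpha>0$, the function $\alpha$ increases with $m$ and so does not increase along the flow. The integral representations also give $\alpha_1\ge\pi m/2$ and $1\le\alpha_2\le\pi/2$. Next,
\begin{equation}
\label{dzeta}
\partial_m\zeta=\frac{sc}{r}\,\partial_m\alpha .
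\end{equation}
Indeed, both sides vanish at $\theta=0$, and by Eq.~(\ref{PF}) both have the $\theta$-derivative $(1-2s^2+ms^4)\,r^{-3}\partial_m\alpha$. As $m\to0$ we have $\zeta_1\to0$ and $\zeta_2\to\theta$. Integrating Eq.~(\ref{dzeta}) from $m=0$ yields
\begin{equation}
\label{zbound}
|\zeta_1|\le\alpha_1,\qquad|\zeta_2-\theta|\le\alpha_2-1 .
\end{equation}

Equations (\ref{split})--(\ref{dzeta}) imply
\begin{equation}
\label{Dz}
{\cal D}\alpha=-Fms^2(\beta-\alpha),\qquad {\cal D}\zeta=-F\alpha\,scr,\qquad
\frac{\dd}{\dd t}\frac{2\alpha}{\epsilon}=2W(\alpha-m\beta s^2).
\end{equation}
The last expression cancels the fast derivative of $\zeta$, which leaves $\dot X^{(1)}=-F\alpha\,scr$. Now put $w=\epsilon\alpha$ and $Y=X^{(1)}-ws^2/4$. Since $\dd s^2/\dd t=-4Wscr-2Fs^2c^2$, we obtain
\begin{equation}
\label{Y}
\dot Y=\tfrac12Fws^2c^2-\tfrac14s^2\dot w,\qquad
-\dot w=F\epsilon\left[\alpha r^2+ms^2(\beta-\alpha)\right]\ge Fwc^2 .
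\end{equation}
Consequently
\begin{equation}
\label{mono}
0\le\dot Y\le-\tfrac34\,\dot w .
\end{equation}
Nothing has been assumed small in this derivation. As $t\to\infty$, $w$ decreases to zero. Hence $Y$ converges, and we define
\begin{equation}
\label{limit}
X_j=\lim_{t\to\infty}Y_j(t)=\lim_{t\to\infty}X_j^{(1)}(t).
\end{equation}
Integrating Eq.~(\ref{mono}) over $t\ge0$ gives $0\le X-X^{(1)}+ws^2/4\le3w/4$, which proves Eq.~(\ref{bound1}). By Eq.~(\ref{growth}) the convergence is locally uniform in the parameters, so $X_j$ is continuous in $F$.

Equations (\ref{bound1}) and (\ref{zbound}) also give
\begin{equation}
\label{lower}
X_1\ge\alpha_1\left(\frac2\epsilon-1-\frac\epsilon4\right)\ge\frac{3\alpha_1}{4\epsilon}\qquad\text{for }\epsilon\le1 .
\end{equation}
Every trajectory reaches $\epsilon\le1$, and $X_1$ is the same at all its points. Thus $X_1>0$ always.

\subsubsection{Quantization rule}

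We evaluate the conserved quantity $C$ at the end of the flow. Equation (\ref{lower}) shows that $\alpha_1=O(\epsilon)$, and hence $m\to0$, as $t\to\infty$. Then $\zeta_1\to0$ and $\zeta_2-\theta\to0$ by Eq.~(\ref{zbound}). Since $\alpha_1=\pi m/2+O(m^2)$ and $r\to1$, Eq.~(\ref{limit}) becomes
\begin{equation}
\label{end}
\frac{g^2}{2pF}\to\nu\equiv\frac{X_1}{2\pi},\qquad \frac{2W\eE'}{F}+\theta\to X_2,\qquad p\to\infty .
\end{equation}
The flow therefore carries every lattice into the scaling limit of a single linear LZ crossing. Appendix~\ref{appA} shows that in this limit
\begin{equation}
\label{LZ}
C-\sqrt{1-e^{-2\pi\nu}}\,\cos\left[\frac{2W\eE'}{F}+\theta+\varphi(\nu)\right]\to0 .
\end{equation}
As $C$ does not depend on $t$, it equals $\sqrt{1-e^{-X_1}}\cos[X_2+\varphi(X_1/2\pi)]$. This proves Eq.~(\ref{exact}). Read as a relation between the monodromy and the behavior of $u$ at infinity, this step is a version of the known Painlev\'e III connection formulas \cite{FIKN,ILT}.

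\subsubsection{Accuracy of the levels}

Equation (\ref{bound2}) follows from one more integration by parts along the flow. This is done in Appendix~\ref{appB}, where we also show that $0<\mu<1$. It remains to deduce Eq.~(\ref{main}).

Put $\sin\chi=e^{-X_1/2}$ with $0<\chi<\pi/2$, and $\Psi=X_2+\varphi(X_1/2\pi)$. Then
\begin{equation}
\label{sphere}
\frac{\pi}{2}+\frac{\pi{\cal A}}{F}=\arccos(\cos\chi\cos\Psi).
\end{equation}
The right-hand side is the distance on the unit sphere from a fixed point of the equator to the point with latitude $\chi$ and longitude $\Psi$. It therefore changes by at most $|\Delta\chi|+|\Delta\Psi|$ when the arguments change. We have
\begin{equation}
\left|\frac{\dd\chi}{\dd\ln X_1}\right|=\frac{X_1}{2\sqrt{e^{X_1}-1}}\le\frac12,\qquad
\left|\frac{\dd\varphi}{\dd\ln\nu}\right|\le\frac12 .
\end{equation}
For the second inequality, note that $\dd\varphi/\dd\nu=\ln\nu-{\rm Re}\,\psi(1+i\nu)$, where $\psi$ is the digamma function. Binet's formula reads $\psi(1+z)=\ln z+\int_0^\infty b(\tau)e^{-z\tau}\dd\tau$, where $b=1/\tau-1/(e^\tau-1)$ decreases from $1/2$ to $0$. Integrating by parts and letting $z\to i\nu$ gives $\nu\,\dd\varphi/\dd\nu=\int_0^\infty\sin(\nu\tau)\,\dd b(\tau)$, whose modulus is at most $1/2$. Altogether,
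\begin{equation}
|\Delta{\cal A}|\le\frac F\pi\big(|\Delta\ln X_1|+|\Delta X_2|\big).
\end{equation}

For $\epsilon\le1$ the lower bound (\ref{lower}) holds also for $X_1^{(1)}$ and $X_1^{(2)}$. By Eqs.~(\ref{bound1}) and (\ref{bound2}), $|\ln(X_1/X_1^{(k)})|$ is then at most $\epsilon^2$ for $k=1$ and $3\epsilon^3/4$ for $k=2$. Using $\alpha_2\le\pi/2$, the respective errors in $A$ are at most
\begin{equation}
F\epsilon\left(\frac38+\frac1\pi\right)<F\epsilon,\qquad
F\epsilon^2\left(\frac34+\frac{3}{4\pi}\right)<F\epsilon^2 .
\end{equation}
This proves Eq.~(\ref{main}).

\subsubsection{Geometric phase and limiting cases}

For a fixed lattice and $F\to0$, the angle $\chi$ is exponentially small and $\varphi(\nu)=1/(12\nu)+O(\nu^{-3})$. The levels become
\begin{equation}
E=2Fn\pm\left\{\frac{2W\eE'}{\pi}+\frac{\zeta_2}{\pi}\,F
+\left[\frac{\eE'(\mu-s^2)}{4\pi}+\frac{1}{12\alpha_1}\right]\frac{F^2}{W}\right\}+O(F^3).
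\end{equation}
This is the adiabatic expansion considered in Refs.~\cite{MBK,Schmidt20}. The first term in braces is the mean band energy, and $\zeta_2$ is the Zak phase, equal to $0$ or $\pi$ when $\delta=0$. The coefficient of $F^2$ diverges as the gap closes, whereas Eq.~(\ref{main}) is unaffected.

In the opposite limit $g\to0$, the first-order formula reduces to
\begin{equation}
A\approx-g\sqrt{\frac{F}{\pi p}}\,\cos\left(\frac{2p}{F}+\theta+\frac{\pi}{4}\right).
\end{equation}
This is the large-argument form of the Bessel-function result of Refs.~\cite{MBK,Gao26}, which in our labeling reads $A\approx\delta{\cal J}_0(2p/F)+q{\cal J}_1(2p/F)$. Since $\mu\to3/4$, the second-order term shifts the phase by $-\epsilon/16$ for $q=0$ and by $3\epsilon/16$ for $\delta=0$. These are the next terms of the Hankel expansions of ${\cal J}_0$ and ${\cal J}_1$. Between the two limits the ladders merge at $X_1\sim1$. For a narrow gap this means $F\sim g^2/W$, where the error (\ref{main}) is of order $(g/W)^4$ in units of $F$.

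The formula can also be compared with published numerical values. For $F=568$, $p=453.194$ and $q=94.824$, Ref.~\cite{Gao26} finds zeros of $A$ at $\delta=-355.05$ and $460.40$, both outside the disk of convergence of the strong-field series. There $\Psi$ must be an odd multiple of $\pi/2$. Evaluating the second-order formula by hand gives $\Psi\approx1.56$ and $4.71$, although $\epsilon$ is as large as $0.99$ and $0.88$.

\subsubsection{Avoided crossings}

The smallest level spacing is $\Delta E=F-2|A|$. Equation (\ref{exact}) is equivalent to a formula for $A$ whose square gives
\begin{equation}
\label{spacing}
\sin^2\frac{\pi\Delta E}{2F}=e^{-X_1}+\left(1-e^{-X_1}\right)\sin^2\Psi .
\end{equation}
Hence, for every lattice and every field,
\begin{equation}
\label{envelope}
\Delta E\ge\frac{2F}{\pi}\arcsin e^{-X_1/2}\ge
\frac{2F}{\pi}\exp\left(-\frac{X_1^{(1)}}{2}-\frac{3\epsilon\alpha_1}{8}\right).
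\end{equation}
The first inequality is an equality precisely when $\Psi$ is a multiple of $\pi$. This sharpens the bound $|A|\le F/2$ of Ref.~\cite{Gao26}.

Now fix the lattice and let $F\to0$, so that $\Psi=2W\eE'/F+\zeta_2+{\rm const}\cdot F+O(F^2)$. For a large integer $l$, consider the window of fields $|2W\eE'/F+\zeta_2-\pi l|\le1$. By continuity it contains a field $F_l$ with $\Psi=\pi l$. Let $F_*$ minimize $\Delta E$ in the window. Since $\Delta E(F_*)\le\Delta E(F_l)$ is exponentially small, so is $\Psi(F_*)-\pi l$, by Eq.~(\ref{spacing}). Therefore $1/F_*-1/F_l=O(F_*^2)$, and Eq.~(\ref{bound2}) gives $X_1(F_*)-X_1(F_l)=O(F_*^2)$. The minimum lies between the first lower bound (\ref{envelope}) at $F_*$ and the value $\Delta E(F_l)$. Writing $F$ for $F_*$, we conclude that
\begin{equation}
\label{gap}
\Delta E_{\min}=\frac{2F}{\pi}\exp\left[-\frac{2W(\eK-\eE)}{F}-\eK Z(\theta|m)
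-\frac{F(\eK-\eE)(\mu-s^2)}{4W}\right]\left[1+O(F^2)\right].
\end{equation}
Here $Z(\theta|m)=\zeta_1/2\eK$ is the Jacobi zeta function of amplitude $\theta$.

For $\delta=0$ the function $Z$ vanishes, and $2W(\eK-\eE)$ is the integral of $(J_1^2+J_2^2-2J_1J_2\cosh\tau)^{1/2}$ from $\tau=0$ to the zero of the integrand. The leading term of Eq.~(\ref{gap}) is then the estimate given by analogy in Ref.~\cite{MBK}, in units with $J_1^2+J_2^2=1$. For a general lattice the term $\eK Z$ changes the prefactor, and it reverses sign under $J_1\leftrightarrow J_2$. It is the geometric amplitude factor known from adiabatic transition probabilities \cite{Berry90,JKP91,Kitamura20}.

\section{Beyond period two}
\label{sec4}

The series of Sec.~\ref{sec3a} extends to a lattice with on-site energies $Fn+v_n$ and hoppings $a_n$, where $v_n$ and $a_n$ have any period $N$. Indices below are taken modulo $N$. The sums $f_j=\sum_{n\equiv j}\psi_ne^{in\kappa}$ obey $iF\partial_\kappa{\bf f}=(h-E){\bf f}$ with
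\begin{equation}
h={\rm diag}(v_j)+T+T^\dagger,\qquad (T{\bf f})_j=a_je^{-i\kappa}f_{j+1}.
\end{equation}
The boundary condition is ${\bf f}(\kappa+2\pi/N)=\Omega{\bf f}(\kappa)$, where $\Omega={\rm diag}(e^{2\pi ij/N})$. The $N$ ladders are therefore given by the roots $z=e^{-2\pi iE/NF}$ of $P(z)=\det[z-\Omega^{-1}U(2\pi/N)]$.

With $B=T-T^\dagger$, Eq.~(\ref{lax}) holds along the flow
\begin{equation}
\dot a_j=(F+v_{j+1}-v_j)\,a_j,\qquad \dot v_j=2(a_j^2-a_{j-1}^2).
\end{equation}
Since $B(2\pi/N)=\Omega B(0)\Omega^{-1}$, the argument of Sec.~\ref{sec3} shows that $P$ is conserved. The polynomial $P$ is entire in the $a_j$ and $v_j$. It is even in each $a_j$, because it is fixed by the levels and their multiplicities. Thus $P=\sum_{\bf k}P_{\bf k}\prod_ja_j^{2k_j}$ converges for all hoppings, and $\dot P=0$ gives
\begin{equation}
P_{\bf k}=\frac{\sum_j(\partial_{v_{j+1}}-\partial_{v_j})P_{{\bf k}-{\bf e}_j}}{\sum_jk_j(F+v_{j+1}-v_j)},\qquad
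P_{\bf 0}=\prod_j\left[z-e^{-2\pi i(j+v_j/F)/N}\right].
\end{equation}
Here ${\bf e}_j$ are the unit multi-indices, and terms with a negative index are omitted. All coefficients are again elementary functions.

\section{Conclusions}
\label{sec5}

Tilted double-periodic lattices fall into one-parameter families with identical WS spectra, and every family ends in the limit where the LZ description is exact. Two monotone quantities control the passage to this limit. They yield a closed formula for the levels with error at most $F^3/W^2$ for all lattices and all $F\le W$. The formula covers the two-ladder regime, the avoided crossings and the merging of the ladders, and it gives the splittings together with their prefactor and first correction. The same conservation law produces a convergent series with the remainder bound (\ref{tail}), which covers $F>W$. These statements apply equally to the quasienergies of an elliptically driven two-level system.

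All results concern the nearest-neighbor tight-binding model, so decay into higher bands is not included. For periods $N>2$ we have obtained the convergent series but no analogue of the uniform formula (\ref{main}).

\appendix

\section{The Landau-Zener limit}
\label{appA}

We prove Eq.~(\ref{LZ}) for $p\to\infty$ and $g^2/2p\to\nu>0$, in units with $F=1$. A constant rotation $(\sigma_x,\sigma_y,\sigma_z)\to(\sigma_z,\sigma_x,\sigma_y)$ gives
\begin{equation}
h=\begin{pmatrix}p\cos\kappa&-v\\-v^*&-p\cos\kappa\end{pmatrix},\qquad v=q\sin\kappa+i\delta,\qquad C={\rm Re}\,U_{12}(\pi).
\end{equation}
Fix a large number $L$ and cut $[0,\pi]$ at $\kappa=\pi/2\pm L/\sqrt p$. Below, $o(1)$ refers to $p\to\infty$ at fixed $L$, and the constants in $O(1/L)$ depend only on $\nu$.

On each outer interval, the real and imaginary parts of $\eta=v/(p\cos\kappa)$ are monotone and bounded by $g/[p\sin(L/\sqrt p)]=O(1/L)$. There is a unitary matrix $V(\eta)$, smooth near $\eta=0$ and with $V(0)=1$, such that $V^\dagger hV={\rm sgn}(\cos\kappa)\,{\cal E}\sigma_z$. Both $\|V-1\|$ and $\int\|\partial_\kappa V\|\dd\kappa$ are $O(1/L)$. By Duhamel's formula, the propagators over the first and last intervals are therefore $e^{-i\gamma\sigma_z}$ and $e^{i\gamma\sigma_z}$ up to $O(1/L)$, where $\gamma$ is the integral of ${\cal E}$ over either interval. Since $\int_0^\pi{\cal E}\,\dd\kappa=2W\eE'$, we have $2\gamma=2W\eE'-S_L+o(1)$, with
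\begin{equation}
S_L=\int_{-L}^L\sqrt{\xi^2+2\nu}\,\dd\xi=L^2+\nu+\nu\ln\frac{2L^2}{\nu}+O(L^{-2}).
\end{equation}

On the middle interval put $\kappa=\pi/2+\xi/\sqrt p$. Up to $o(1)$ in the coefficients, uniformly in $\xi$ and $\theta$, the equation becomes
\begin{equation}
i\partial_\xi f_1=-\xi f_1-\sqrt{2\nu}\,e^{i\theta}f_2,\qquad
i\partial_\xi f_2=\xi f_2-\sqrt{2\nu}\,e^{-i\theta}f_1 .
\end{equation}
It has Zener's solution \cite{Zener32} in parabolic cylinder functions,
\begin{equation}
f_1=\sqrt\nu\,e^{i(\theta+\pi/4)}D_{-1-i\nu}(z),\qquad f_2=D_{-i\nu}(z),\qquad z=-\sqrt2\,e^{i\pi/4}\xi .
\end{equation}
We use the following asymptotics \cite{WW}. For $\arg z=\pi/4$, $D_a(z)\sim z^ae^{-z^2/4}$. For $\arg z=-3\pi/4$ one must add the term $-\sqrt{2\pi}\,e^{-i\pi a}z^{-a-1}e^{z^2/4}/\Gamma(-a)$. Each term has relative error $O(z^{-2})$. Up to $O(1/L)$ this gives $f_1(-L)=0$ and
\begin{equation}
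f_2(-L)=e^{\pi\nu/4}e^{-i\lambda_L},\qquad
f_1(L)=\frac{\sqrt{2\pi\nu}\,e^{-\pi\nu/4}}{\Gamma(1+i\nu)}\,e^{i(\theta+\pi/4+\lambda_L)},
\end{equation}
where $2\lambda_L=L^2+\nu\ln(2L^2)$. Using $|\Gamma(1+i\nu)|^2=\pi\nu/\sinh\pi\nu$, the $(1,2)$ element of the limiting middle propagator is
\begin{equation}
\frac{f_1(L)}{f_2(-L)}+O(1/L)=\sqrt{1-e^{-2\pi\nu}}\;e^{i[\theta+\varphi(\nu)+S_L]}+O(1/L).
\end{equation}
The outer propagators multiply it by $e^{2i\gamma}$, so that
\begin{equation}
U_{12}(\pi)=\sqrt{1-e^{-2\pi\nu}}\;e^{i[2W\eE'+\theta+\varphi(\nu)]}+O(1/L)+o(1).
\end{equation}
Letting first $p\to\infty$ and then $L\to\infty$ proves Eq.~(\ref{LZ}).

\section{The second-order bound}
\label{appB}

We first collect some properties of $\rho$ and $\mu$. Let $\langle\cdot\rangle$ be the average over a period of $\theta$ with weight proportional to $1/r$. Then $\langle s^2\rangle=1/\rho$. The weight increases with $s^2$, so $1\le\rho\le2$. Averaging the identity
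\begin{equation}
\label{ident}
r\,\partial_\theta(scr)=1-2(1+m)s^2+3ms^4
\end{equation}
gives $\mu=\langle s^4\rangle/\langle s^2\rangle$, so $0<\mu<1$. Equation (\ref{PF}) yields $2m(1-m)\partial_m\rho=2\rho-\rho^2-m$, and hence
\begin{equation}
\label{Dmu}
{\cal D}\mu=-Fs^2\left[3-(2+\rho)\mu\right].
\end{equation}

Next we introduce
\begin{equation}
\label{R}
\omega=\rho\alpha-m\beta,\qquad
R=\int_0^\theta\frac{s^2(s^2-\mu)}{r}\,\dd\theta=\frac{\alpha_1scr-\zeta_1}{3m\alpha_1},
\end{equation}
where the last equality follows from Eq.~(\ref{ident}). For $j=1$ we have $\omega=0$. For $j=2$, Legendre's relation $\beta_1\alpha_2-\beta_2\alpha_1=\pi$ gives $\omega=\pi m/\alpha_1\le2$. The function $R$ is odd and $\pi$-periodic, and it vanishes at $\pi/2$. On $[0,\pi/2]$ its integrand changes sign once, from negative to positive, and is at least $-s^2c$. Therefore $|R|\le1/3$.

Since $X^{(2)}=Y+w\mu/4$, Eqs.~(\ref{Y}) and (\ref{Dmu}) give
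\begin{equation}
\frac{4\dot X^{(2)}}{F\epsilon}=2\alpha s^2c^2+(s^2-\mu)\left[\alpha r^2+ms^2(\beta-\alpha)\right]-\alpha s^2\left[3-(2+\rho)\mu\right].
\end{equation}
Substitute $m\beta=\rho\alpha-\omega$ and $\rho=2+2m-3m\mu$. By Eq.~(\ref{ident}), the right-hand side becomes $-r\,\partial_\theta G$ with $G=\alpha\mu\,scr+\omega R$. Equation (\ref{split}) then shows that
\begin{equation}
\frac{\dd}{\dd t}\left(X^{(2)}-\frac{\epsilon^2G}{8}\right)=-\frac18\,{\cal D}(\epsilon^2G).
\end{equation}
The expression in parentheses on the left tends to $X$ as $t\to\infty$. Hence
\begin{equation}
\label{rem}
8\,|X-X^{(2)}|\le\epsilon^2|G|+\int_0^\infty|{\cal D}(\epsilon^2G)|\,\dd t ,
\end{equation}
where quantities outside integrals refer to $t=0$. We estimate the two parts of $G$ separately. Throughout we use $|scr|\le r^2$, the fact that $\alpha$ and $\epsilon$ do not increase, and
\begin{equation}
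\int_0^\infty F\epsilon^2r^2\,\dd t=\frac{\epsilon^2}{2}.
\end{equation}

For the first part, ${\cal D}(scr)=-Fscr\,[1-(2+m)s^2]$ leads to
\begin{equation}
{\cal D}(\epsilon^2\alpha\mu\,scr)=-F\epsilon^2scr\left\{\alpha\mu\left[3-(2+3m)s^2\right]
+\alpha s^2\left[3-(2+\rho)\mu\right]+\mu ms^2(\beta-\alpha)\right\}.
\end{equation}
The three terms in braces are bounded in modulus by $3\alpha$, $3\alpha$ and $2\alpha$, the last because $m\beta\le\rho\alpha$. The integral is thus at most $4\alpha\epsilon^2$, and the boundary term is at most $\alpha\epsilon^2/2$. This part contributes at most $9\alpha\epsilon^2/16$ to $|X-X^{(2)}|$, which proves Eq.~(\ref{bound2}) for $j=1$.

The second part occurs only for $j=2$, where $\omega R=\pi(\alpha_1scr-\zeta_1)/(3\alpha_1^2)$. By Eq.~(\ref{Dz}), ${\cal D}\alpha_1=-F(\rho-m)s^2\alpha_1$ and ${\cal D}(\alpha_1scr-\zeta_1)=3Fm\mu\alpha_1s^3cr$. Therefore
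\begin{equation}
{\cal D}(\epsilon^2\omega R)=F\epsilon^2\omega\left[\mu s^3cr-2Rr^2+2R(\rho-m)s^2\right].
\end{equation}
The boundary term in Eq.~(\ref{rem}) is at most $2\epsilon^2/3$. The first two terms in brackets contribute at most $5\epsilon^2/3$ to the integral. The third contributes at most $2I/3$, where
\begin{equation}
I=\int_0^\infty F\epsilon^2\omega\,(\rho-m)s^2\,\dd t .
\end{equation}
Where $m\le1/2$ we have $(\rho-m)s^2\le3r^2$, so this portion of $I$ is at most $3\epsilon^2$. Where $m>1/2$ we use $F(\rho-m)s^2=-\dot\alpha_1/\alpha_1$, $\omega\le\pi/\alpha_1$ and $\alpha_1\ge\pi/4$. That portion is at most $\pi\epsilon^2\int_{\pi/4}^\infty\alpha_1^{-2}\dd\alpha_1=4\epsilon^2$. The second part of $G$ thus adds at most $(2+5+14)\epsilon^2/3=7\epsilon^2$ to the right-hand side of Eq.~(\ref{rem}). Since $\alpha_2\ge1$,
\begin{equation}
|X_2-X_2^{(2)}|\le\left(\frac9{16}+\frac78\right)\epsilon^2\alpha_2<\frac32\,\epsilon^2\alpha_2 ,
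\end{equation}
which completes the proof of Eq.~(\ref{bound2}).

\begin{thebibliography}{99}

\bibitem{Breid06} B.~M.~Breid, D.~Witthaut, and H.~J.~Korsch, New J. Phys. {\bf 8}, 110 (2006).

\bibitem{Kling10} S.~Kling, T.~Salger, C.~Grossert, and M.~Weitz, Phys. Rev. Lett. {\bf 105}, 215301 (2010).

\bibitem{MBK} D.~N.~Maksimov, E.~N.~Bulgakov, and A.~R.~Kolovsky, {\em Wannier-Stark states in double-periodic lattices I: one-dimensional lattices}, arXiv:1409.3624.

\bibitem{Gao26} X.~Gao, X.~Deng, S.~Chen, Y.~Zhang, C.~Zhang, W.~Xiao, and X.~Fang, {\em Competition and cancellation in a tilted Rice-Mele chain: exact Wannier-Stark offset and spectral readout}, arXiv:2610.38630.

\bibitem{SSH} H.-J.~Schmidt, J.~Schnack, and M.~Holthaus, {\em Floquet theory of the analytical solution of a periodically driven two-level system}, arXiv:1809.00558.

\bibitem{Schmidt20} H.-J.~Schmidt, {\em The Rabi problem with elliptical polarization}, arXiv:2006.16948.

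\bibitem{Fujimori25} T.~Fujimori {\em et al.}, {\em Exact-WKB analysis of two-level Floquet systems}, arXiv:2504.12838.

\bibitem{Kayanuma94} Y.~Kayanuma, Phys. Rev. A {\bf 50}, 843 (1994).

\bibitem{Shevchenko10} S.~N.~Shevchenko, S.~Ashhab, and F.~Nori, Phys. Rep. {\bf 492}, 1 (2010).

\bibitem{Joye94} A.~Joye, Asymptotic Anal. {\bf 9}, 209 (1994).

\bibitem{CdV11} Y.~Colin de Verdi\`ere, {\em Bohr-Sommerfeld phases for avoided crossings}, arXiv:1103.1507.

\bibitem{Watanabe19} T.~Watanabe and M.~Zerzeri, {\em Landau-Zener formula in a ``non-adiabatic'' regime for avoided crossings}, arXiv:1909.03933.

\bibitem{Flaschka74} H.~Flaschka, Phys. Rev. B {\bf 9}, 1924 (1974).

\bibitem{FN80} H.~Flaschka and A.~C.~Newell, Commun. Math. Phys. {\bf 76}, 65 (1980).

\bibitem{FIKN} A.~S.~Fokas, A.~R.~Its, A.~A.~Kapaev, and V.~Yu.~Novokshenov, {\em Painlev\'e Transcendents: The Riemann-Hilbert Approach} (AMS, Providence, 2006), and the works of Novokshenov and Kitaev cited there.

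\bibitem{ILT} A.~Its, O.~Lisovyy, and Yu.~Tykhyy, {\em Connection problem for the sine-Gordon/Painlev\'e III tau function and irregular conformal blocks}, arXiv:1403.1235.

\bibitem{Malikis21} S.~Malikis and V.~Cheianov, {\em An ideal rapid-cycle Thouless pump}, arXiv:2104.02751.

\bibitem{Berry90} M.~V.~Berry, Proc. R. Soc. Lond. A {\bf 430}, 405 (1990).

\bibitem{JKP91} A.~Joye, H.~Kunz, and Ch.-Ed.~Pfister, Ann. Phys. (N.Y.) {\bf 208}, 299 (1991).

\bibitem{Kitamura20} S.~Kitamura, N.~Nagaosa, and T.~Morimoto, Commun. Phys. {\bf 3}, 63 (2020).

\bibitem{Zener32} C.~Zener, Proc. R. Soc. Lond. A {\bf 137}, 696 (1932).

\bibitem{WW} E.~T.~Whittaker and G.~N.~Watson, {\em A Course of Modern Analysis}, 4th ed. (Cambridge University Press, 1927), Secs.~16.5--16.52.

\end{thebibliography}
\end{document}
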